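\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mM}{\mathcal M}
\newcommand{\mR}{\mathcal R}
\newcommand{\mT}{\mathcal T}
\newcommand{\ml}{\mathfrak l}
\newcommand{\muk}{\mathfrak u}
\newcommand{\ep}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\wt}{\omega{\cdot}t}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Strange nonchaotic attractors of arbitrary dimension]
{Strange nonchaotic attractors of arbitrary dimension for scalar ordinary
differential equations with smooth quasiperiodic coefficients}
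\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
At a nonsmooth saddle-node bifurcation of a quasiperiodic scalar equation, two invariant
tori collide over a null set, and the region between them contains a unique minimal set.
Herman asked whether this set fills the region, and Ding, Grebogi and Ott conjectured that
such attractors have full box-counting dimension. This paper shows that both properties can
fail for $C^\infty$ coefficients and every Diophantine frequency. Over a $d$-dimensional
torus, the dimension of the minimal set can be any number in $[d,d+1]$, and almost all its
sections can consist of exactly two points. The result applies to linear Schr\"odinger
equations, to the logistic equation and to a cubic population model.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
In an autonomous saddle-node bifurcation, two critical points merge into one. Under
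quasiperiodic forcing, critical points are replaced by invariant tori, and the
collision may take place only over a residual set of measure zero. The limits of the two
tori are then discontinuous graphs with nonzero Lyapunov exponents. The bifurcation is
called {\em nonsmooth}, and the attractive graph is a {\em strange nonchaotic attractor}
\cite{gopy}. The first examples come from the linear systems of Million\v{s}\v{c}ikov
\cite{mill}, Vinograd \cite{vino}, Johnson \cite{john} and Herman \cite{herm}, and the
bifurcation pattern is described in \cite{nuob,anja}. Elia, Fabbri and N\'u\~nez \cite{efn}
locate the saddle-node points in the global bifurcation diagrams of a cubic family. The
part of these diagrams which the general theory leaves undetermined is the nonhyperbolic
minimal set present at each bifurcation value.

Two questions have guided the study of this set. Herman \cite[Section 4.14]{herm} asked
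whether the minimal set is {\em filled-in}, that is, whether it is the whole region between
the two graphs. Ding, Grebogi and Ott \cite{dgo} conjectured, on heuristic and numerical
grounds, that the box-counting dimension of a strange nonchaotic attractor is that of the phase
space. Bjerkl\"ov \cite{bjer} answered Herman's question in the affirmative for a class of
Schr\"odinger cocycles with large coupling. Fuhrmann, Gr\"oger and J\"ager \cite{fgj} proved
both properties for an open set of families of interval maps, and Fuhrmann \cite{fuhr} did
so for differential equations. For noninvertible pinched skew products, affirmative results
appear in \cite{jage,grja}. The paper \cite{jage} also contains noninvertible examples which
fail to be filled-in because the graph has isolated points. We know of no earlier nonsmooth
saddle-node bifurcation over a torus for which either property fails, even with merely
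continuous coefficients.

In this work we consider the family
\begin{equation}\label{eq:ode}
 x'=f(x)+a(\wt)\,,\qquad\w\in\T^d\,,
\end{equation}
where $\wt=\w+t\nu$ is a Diophantine Kronecker flow, $d\ge2$, and $f$ is any smooth strictly
concave map, for instance $f(x)=-x^2$. Roughly speaking, we prove that $a\in C^\infty(\T^d)$
can be chosen so that \eqref{eq:ode} lies at a nonsmooth saddle-node bifurcation and
\begin{itemize}[leftmargin=10pt]
\item[-] the minimal set has any prescribed box-counting and Hausdorff dimension
$D\in[d,d+1]$, which is the whole a priori range;
\item[-] if $D<d+1$, it has measure zero, while the region between the graphs has positive
measure;
\item[-] if $D=d$, it contains no point strictly between the graphs over almost every
$\w$. For $d=2$, all its sections have at most two points, except over a single base orbit.
\end{itemize}
So, neither property holds for all smooth equations, nor for all smooth
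$\mathrm{SL}(2,\R)$-cocycles. The examples lie outside the open sets mentioned above, and we
do not claim that they are typical. The method relies on cut-off functions, so it says nothing
about analytic coefficients such as those of Herman's own examples. Liouville frequencies
are not covered either.

The coefficient is the limit of a sequence of modifications made in long and thin flow boxes,
in the tradition of \cite{mill} and of Anosov and Katok \cite{anka}. The fact that a very
flat near-collision lets a $C^\infty$-small perturbation have a large effect was exploited by
Wang and You \cite{wayo}, building on Young \cite{youn}, to lower a Lyapunov exponent. Here the
exponents are almost unchanged. The new ingredient is a way of moving the attractor and
the repeller one at a time, which allows us to remove their intermediate values at a later stage.

The paper is organized as follows. Section \ref{sec:prel} collects the facts on concave
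equations and rotations that we need. Section \ref{sec:main} contains the main result,
Theorem \ref{th:main}, and its proof. Section \ref{sec:models} applies it to linear systems and
to two population models, one of which belongs to the family studied in \cite{efn}.

\section{Some preliminary results}\label{sec:prel}
Throughout the paper, $\nu\in\R^d$ has rationally independent components, $m$ is the Lebesgue
measure on $\T^d$, and a prime on a function of $\w$ denotes its derivative along the flow.
The map $f\in C^\infty(\R)$ satisfies
\begin{equation}\label{eq:f}
 -2\,\Gamma_+\le f''\le-2\,\Gamma_-<0
\end{equation}
for two constants $\Gamma_\pm$, and $x_0$ is the point where it attains its maximum. The divided
differences $f[x_1,x_2]$ and $f[x_1,x_2,x_3]$ are smooth, and
$-f[x_1,x_2,x_3]\in[\Gamma_-,\Gamma_+]$.

\subsection{Minimal sets and nonsmooth saddle-node bifurcations}
Let $a$ be continuous. An {\em equilibrium} of the skew-product flow induced by \eqref{eq:ode}
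is a function of $\w$ which solves the equation along the base orbits. A {\em copy of the base}
is the graph of a continuous equilibrium. It is {\em hyperbolic attractive} ({\em repulsive})
if it attracts a uniform neighborhood exponentially as time increases (decreases). The
{\em Lyapunov exponent} of an ergodic measure is the integral of $f'(x)$. We use three known facts.
\begin{itemize}[leftmargin=26pt]
\item[(F1)] The set $\mB$ of points with bounded orbit, if nonempty, is compact and has the
form $\{(\w,x)\,|\;\ml(\w)\le x\le\muk(\w)\}$ for two semicontinuous equilibria. If it contains only
one minimal set, then $\ml=\muk$ on a residual set. See \cite{nuob} and
\cite[Proposition 2.1]{efn}.
\item[(F2)] A minimal set all of whose ergodic measures have negative (positive) exponent is an
attractive (repulsive) hyperbolic copy of the base. See \cite[Theorem 2.6]{efn}.
\item[(F3)] There is a value $\lambda^*$ such that $x'=f(x)+a(\wt)+\lambda$ has no bounded
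solutions for $\lambda<\lambda^*$, and has an attractive and a repulsive hyperbolic copy of the
base for $\lambda>\lambda^*$. See \cite{nuob,anja}.
\end{itemize}
The bifurcation at $\lambda^*$ is {\em nonsmooth} if $\ml<\muk$ almost everywhere at this value.

\begin{prop}\label{prop:criterio}
Assume that \eqref{eq:ode} has two bounded measurable equilibria $l<u$, defined on an invariant
set of full measure, with $\operatorname{ess\,inf}(u-l)=0$. Let $m_l$ and $m_u$ be the lifts
of $m$ to their graphs. Then,
\begin{itemize}[leftmargin=20pt]
\item[\rm(i)] $m_l$ and $m_u$ are the only ergodic measures on $\mB$, and
$\int f'(u)\,dm<0<\int f'(l)\,dm$.
\item[\rm(ii)] There is a unique minimal set $\mM$. It is the support of $m_l$ and of $m_u$, and it
is the omega-limit set of $(\w,x)$ for almost every $\w$ and all $x>l(\w)$.
\item[\rm(iii)] $(\ml,\muk)=(l,u)$ almost everywhere, $\ml=\muk$ on a residual set, and
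$\lambda^*=0$ is a nonsmooth bifurcation value.
\end{itemize}
\end{prop}
\begin{proof}
(i) Let $g:=u-l$. Since $(\log g)'=f[l,u]$, the theorems of Birkhoff and Poincar\'e give
$\int f[l,u]\,dm=0$. The signs follow from $f'(u)\le f[l,u]-\Gamma_-g$ and
$f'(l)\ge f[l,u]+\Gamma_-g$. Any other solution $x$ satisfies
\begin{equation}\label{eq:razon}
 \Big(\log\Big|\frac{x-u}{x-l}\Big|\Big)'=f[l,x,u]\,g\le-\Gamma_-\,g<0\,.
\end{equation}
By recurrence, every invariant measure on $\mB$ is concentrated on the two graphs.

(ii) Suppose that a minimal set carries only $m_u$. By (F2), it attracts a uniform neighborhood.
Hence $g(\wt)\to0$ as $t\to\infty$ for $\w$ in a set of positive measure, which contradicts
recurrence. The case of $m_l$ is symmetric. So every minimal set carries both measures, and
therefore equals their supports. For almost every $\w$, \eqref{eq:razon} shows that all the solutions
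above $l$ are asymptotic to $u$.

(iii) This follows from (i), (ii), (F1) and (F3).
\end{proof}

\subsection{Pairs of solutions with a prescribed gap}
By \eqref{eq:f}, $(l,u)\mapsto(u-l,f[l,u])$ is a diffeomorphism of $\R^2$. Let $\Phi$ be its
inverse, and note that $\Phi(0,f'(v))=(v,v)$. Given a smooth function $h$, on $\T^d$ or along an
orbit, we define
\begin{equation}\label{eq:gap}
 g:=e^h\,,\qquad(l,u):=\Phi(g,h')\,,\qquad\mA(h):=l'-f(l)\,.
\end{equation}
Since $(u-l)'=g\,h'=f(u)-f(l)$, both $l$ and $u$ solve \eqref{eq:ode} for $a=\mA(h)$.
Conversely, any pair of solutions $l<u$ arises in this way from $h=\log(u-l)$. Observe that
$\mA(h)$ is a smooth function of $(e^h,h',h'')$.

For a function $k\ge0$, put $x^+:=l+g\,e^{-k}$ and $x^-:=u-g\,e^{-k}$, and consider the two equations
\begin{equation}\label{eq:k}
 k'=\mp\,\Gamma\,g\,(1-e^{-k})\,,\qquad\text{where }\Gamma:=-f[l,x^\pm,u]\,.
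\end{equation}
We label them \eqref{eq:k}$_\pm$ according to the sign in $x^\pm$. So, $k$ decreases in
\eqref{eq:k}$_+$ and increases in \eqref{eq:k}$_-$, and $x^\pm$ is the midpoint of $[l,u]$ exactly
when $k=\log2$.

\begin{prop}\label{prop:k}
Assume that $g\le1$ and that $l$ and $u$ take values in a fixed compact interval. Let $k\ge0$ solve
\eqref{eq:k}$_\pm$. Then,
\begin{itemize}[leftmargin=20pt]
\item[\rm(i)] $\mA(h-k)=\mA(h)$, and the pair associated to $h-k$ is $(l,x^+)$ or $(x^-,u)$,
respectively.
\item[\rm(ii)] If $k\not\equiv0$, then $\xi:=\log(e^k-1)$ satisfies $\xi'=\mp\Gamma g$ and
$\xi\le k\le e^\xi$, and $\dist(x^\pm,\{l,u\})\le g\,e^{-|\xi|}$.
\item[\rm(iii)] $\int g\,e^{-k}(1-e^{-k})\,dt\le1/\Gamma_-$ over any interval.
\item[\rm(iv)] Assume that $\pm(t-s)\ge-1$, or that $k\ge\log2$ between $s$ and $t$. Then
$0<\partial k(t)/\partial k(s)\le C$. If $h$ and $k$ depend smoothly on a parameter $y$, and
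$\Delta:=1+|\partial_yh|+|\partial_yl|+|\partial_yu|$, then
\[
 |\partial_yk(t)|\le C\,|\partial_yk(s)|+C\,\Big|\int_s^t\Delta\,\Big|\,.
\]
The constant $C$ depends only on $f$ and on the compact interval.
\end{itemize}
\end{prop}
\begin{proof}
The function $x^+$ solves \eqref{eq:ode} if and only if $(h-k)'=f[l,x^+]$; that is, if and only if
$k'=f[l,u]-f[l,x^+]=-\Gamma\,(u-x^+)$. The case of $x^-$ is analogous. This proves (i), and (ii) is
a direct computation. The integrand in (iii) is at most $|(e^{-k})'|/\Gamma_-$, and $k$ is
monotone.

The coefficient of the variational equation of \eqref{eq:k}$_\pm$ is
\[
 \mp\,\Gamma\,g\,e^{-k}+O\big(g\,e^{-k}(1-e^{-k})\big)\,.
\]
By (iii), the second term has bounded integral, and so does the first one where $k\ge\log2$.
The first term is bounded, and it is contracting in the direction $\pm(t-s)\ge0$. This gives the first
assertion in (iv), and variation of constants gives the second.
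\end{proof}

\subsection{Towers over a Diophantine rotation}\label{subsec:torres}
Let $d=2$ and $\nu=(\alpha,1)$, where $\alpha$ is {\em Diophantine}: there are $c,\tau>0$ with
$\dist(j\alpha,\Z)\ge c\,j^{-\tau}$ for all $j\ge1$. We write
\[
 [y,t]:=(y+t\alpha,\,t)\in\T^2\qquad\text{for $y\in\T$ and $t\in\R$}\,,
\]
so that $[y,t+j]=[y+j\alpha,t]$ for $j\in\Z$. For an interval $Y\subset\T$, we denote its middle
third by $Y^*$, and we call $\mT(Y,T):=\{[y,t]\,|\;y\in Y,\,|t|\le T\}$ a {\em tower}. It is
{\em embedded} if this parametrization is injective. The Diophantine condition makes return
times and hitting times polynomial, so there is an integer $\beta\ge10$ such that
\begin{itemize}[leftmargin=26pt]
\item[(D1)] $\mT(Y,T^2)$ is embedded if $T$ is large and $|Y|\le2\,T^{-\beta}$;
\item[(D2)] if $|Y|$ is small and $|Z|\le|Y|/9$, then every interval of length $|Y|^{-\beta}$
contains an integer $j$ with $Z+j\alpha\subset Y^*$.
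\end{itemize}
Two intervals $Y$ and $Z$ are {\em $T$-separated} if $\mT(Y,T^2)\cap\mT(Z,T^2)=\emptyset$. Clearly,
\begin{itemize}[leftmargin=26pt]
\item[(D3)] the set of $y\in\T$ such that $Z+y$ is not $T$-separated from $Y$ has measure at most
$5\,T^2(|Y|+|Z|)$.
\end{itemize}

\section{Some minimal sets which are not filled-in}\label{sec:main}
We write $\dim_H$ and $\dim_B$ for the Hausdorff and box-counting dimensions, and $(\mM)_\w$ for
the section of $\mM$ over $\w$.

\begin{teor}\label{th:main}
Assume that $f$ satisfies \eqref{eq:f}, that $d\ge2$, and that $\nu_1/\nu_2$ is Diophantine. Let
$D\in[d,d+1]$. Then there exists $a\in C^\infty(\T^d)$, as uniformly close as desired to the
constant $-f(x_0)$, such that
\begin{itemize}[leftmargin=20pt]
\item[\rm(i)] the conclusions of Proposition {\rm\ref{prop:criterio}} hold for \eqref{eq:ode}. In
particular, the equation lies at a nonsmooth saddle-node bifurcation and has a unique minimal
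set $\mM$.
\item[\rm(ii)] $\dim_H\mM=\dim_B\mM=D$. In particular, if $D<d+1$, then $\mM$ has measure zero,
whereas $\mB$ has positive measure.
\item[\rm(iii)] If $D=d$, then $(\mM)_\w=\{\ml(\w),\muk(\w)\}$ for almost every $\w$. If, in addition,
$d=2$, then $(\mM)_\w$ has at most two points for every $\w$ outside the orbit of $0$.
\end{itemize}
\end{teor}
The upper boundary of $\mM$ is a semicontinuous equilibrium which agrees with $\muk$ almost
everywhere, and its graph is dense in $\mM$. So $D$ is also the box-counting dimension of this
strange nonchaotic attractor.

It suffices to treat $d=2$. Indeed, if $a$ depends only on $(\w_1,\w_2)$, then Proposition
\ref{prop:criterio} shows that the minimal set over $\T^d$ is the product of the one over $\T^2$
with $\T^{d-2}$. After a reflection of $\T^2$, if needed, and a rescaling of time, we are in the
setting of Section \ref{subsec:torres}. We fix a compact set $K\subseteq[0,1]$, empty if $D=2$, and
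with $\dim_HK=\dim_BK=D-2$ otherwise.

The idea is the following. The attractor must come down to the repeller on thin towers which
become dense. At the sides of such a tower, a continuous approximation of the attractor
takes all the intermediate values, and this is why one expects $\mM$ to be filled-in. We arrange that,
over each point, at most one of the two approximating graphs takes an uncontrolled intermediate
value. Two stages later, we press both graphs onto the controlled one. This creates new and
much thinner sides, which are treated in the same way.

\subsection{The induction hypotheses}
We define
\[
 T_n:=2^{n!},\quad L_n:=T_n^{1/2},\quad H_n:=T_n^{\beta^2},\quad
 \rho_n:=T_n^{-\sqrt n},\quad\delta_n:=\exp(-T_{n-2})\,.
\]
Then $T_{n+1}=T_n^{\,n+1}$. For large $n$, any fixed power of $T_n$ is smaller than $1/\rho_n$, any
fixed power of $1/\rho_n$ is smaller than $T_{n+1}$, and any fixed power of $T_{n+4}$ is smaller than
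$1/\delta_n$. We also define the intervals
\[
 O_n:=[0,2\,T_n^{-\beta}]\,,\qquad P_n:=[T_n^{-\beta},2\,T_n^{-\beta}]\,,\qquad
 F_n:=[\rho_n,4\rho_n]\,.
\]
For large $n$, the intervals $P_n$, $F_n$ and $O_{n+1}$ are disjoint and contained in $O_n$. We fix a
smooth nondecreasing function $\chi$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

Let $\gamma\in(0,1]$ be small. The letters $c$ and $C$ denote positive constants which may depend on
$f$, $\alpha$ and $\gamma$, but not on $n$ or on the initial index $n_0$. We take $n_0$ so large
that all the inequalities below that hold for large $n$ hold for $n\ge n_0$.

Starting from $h_{n_0}\equiv\log\gamma$, we construct $h_n\in C^\infty(\T^2)$ for $n>n_0$. The functions
$g_n$, $l_n$, $u_n$ and $a_n:=\mA(h_n)$ are given by \eqref{eq:gap}, and $\Delta_n$ is defined as in
Proposition \ref{prop:k}(iv), with $\partial_y=\partial/\partial\w_1$. The constants $l_{n_0}$ and
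$u_{n_0}$ are the zeros of $f+a_{n_0}$, and we call their midpoint $\bar x$.

At each level $n>n_0$ there are at most $T_{n-2}^2$ {\em windows}. A window has a {\em base} $Y$,
which is an interval with $\rho_n/T_{n-2}\le|Y|\le3\rho_n$, and a tower $\mT(Y,T_n)$. One of the
bases is $F_n$, and its window is called {\em flat}. Each outer third of a base contains a {\em ramp},
which is an interval of length $\rho_{n+2}$. The part of the base between its two ramps is the
{\em plateau}. We call $\mR_n$ the union of the towers $\mT(Z,T_n)$ over the ramps $Z$ of level $n$.
For $n\ge n_0+3$, each ramp is divided into at most $T_n$ equal half-open intervals, called {\em steps}, and
each step has a sign. The induction hypotheses are the following.
\begin{itemize}[leftmargin=26pt]
\item[(H1)] The bases of level $n$ are $T_n$-separated from each other and, except for $F_n$, from
$O_n$. Their towers do not meet $\mR_{n-1}$. The ramps of level $n$ are $T_{n+2}$-separated from each
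other and from $O_{n+2}$, and they are $T_{n+1}$-separated from the ramps of level $n-1$ and from $O_{n+1}$.
\item[(H2)] The function $k:=h_{n-1}-h_n$ vanishes outside the towers over the ramps and plateaus
of level $n$. Each window has a {\em core} $[p,q]\subset[-2L_n,2L_n]$, with integer endpoints and
$q-p\le T_n^{1/4}$. For $t\le p$ (for $t\ge q$), $k$ is the product of $\chi(T_n-|t|)$ and a
nonnegative solution of \eqref{eq:k}$_-$ (of \eqref{eq:k}$_+$) for $h_{n-1}$. Over the plateau,
$cL_n\le k\le CL_n$ in the core. In the flat window, $q\le-L_n$, and $k=\log2$ at $t=0$ over the plateau.
\item[(H3)] $g_n\le\gamma$, and $|l_n-x_0|$, $|u_n-x_0|$ and $|a_n+f(x_0)|$ are at most $C_0\gamma$, where
$C_0$ depends only on $f$.
\item[(H4)] $\int\Delta_n\,dm\le T_n^5$. In addition, $\Delta_n\le\rho_{n+2}^{-2}$ everywhere,
$\Delta_n\le\rho_{n+1}^{-2}$ outside $\mR_n$, and $\Delta_n\le\rho_n^{-3}$ outside $\mR_n\cup\mR_{n-1}$.
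\end{itemize}

We record some consequences of (H1). The passages of an orbit through the towers of level $j$ last
$2T_j$ and are at least $T_j^2$ apart. So they occupy a fraction at most $4/T_j$ of any
interval of length at least $T_j^2$. Since $g_n=\gamma$ outside the towers of levels $j\le n$,
\begin{equation}\label{eq:largo}
 \int_s^tg_n\ge\frac\gamma2\,(t-s)\qquad\text{along any orbit, if $t-s\ge T_n^2$}\,.
\end{equation}
Let $G_n$ be the set of $y\in\T$ such that, for each $j\le n$, the segment $\{[y,t]\,|\;|t|\le T_j^2\}$
avoids the towers of level $j$. The same count gives
\begin{equation}\label{eq:bueno}
 \Big|\int_0^tg_n[y,s]\,ds\Big|\ge\frac\gamma2\,|t|\qquad\text{for $y\in G_n$ and $t\in\R$}\,.
\end{equation}
By (H1) and (D1), $P_n\cup O_{n+1}\subset G_n$. The complement of $G_n$ is a union of at most $T_n^3$
intervals, of total length less than $1/2$.

\subsection{The inductive step}
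Assume that the levels up to $n$ have been constructed, and write
\[
 T:=T_{n+1}\,,\qquad L:=L_{n+1}\,,\qquad H:=H_{n-1}\,.
\]
We first treat $n\ge n_0+2$. The two initial levels are simpler, and are described at the end.

\smallskip\noindent{\em Bases and ramps.}
The bases of level $n+1$ are $F_{n+1}$, all the steps of level $n-1$, and at most one further
interval $E_{n+1}$, which serves to raise the dimension and is absent if $K=\emptyset$.

To define it, fix in advance a sequence $(U_n,t_n)$ which contains infinitely often each pair formed by an
open interval with rational endpoints and a point of a countable dense subset of $K$. If
$|U_n\cap G_n|\ge1/n$, we choose an interval $E_{n+1}\subset U_n\cap G_n$ of length $3\rho_{n+1}$ which is
$T$-separated from $O_{n+1}$ and from the ramps of levels $n-1$ and $n$. This is possible because, by
(D3) and the bound on the number of components of $G_n$, the excluded positions in $U_n\cap G_n$ have measure
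at most $1/T$.

We choose the new ramps one after another, subject to (H1). By (D3), the excluded positions
have measure at most $1/T_{n+2}$, which is much less than $\rho_{n+1}/T_{n-1}$. Thus (H1) holds at
level $n+1$, and there are at most $2\,T_{n-3}^2T_{n-1}+2\le T_{n-1}^2$ windows. From now on we fix one
of them, with base $Y$.

\smallskip\noindent{\em The core.}
Let $\bar p$ be the left endpoint of the core of the flat window of level $n$. By (D2), there are
integers $q$ and $p=q-T_n^{1/4}$ with $Y+(q-\bar p)\,\alpha\subset F_n^*$, such that $[p,q]\subset[L,2L]$ if $Y$ is
a step of sign $-$, and $[p,q]\subset[-2L,-L]$ in all other cases. So, during $[p,q]$, the orbits of $Y$ cross
the flat tower of level $n$ just before its core. By (H2) and Proposition \ref{prop:k}(i),
\begin{equation}\label{eq:nucleo}
 u_n=u_{n-1}\,,\quad a_n=a_{n-1}\quad\text{and}\quad g_n\le e^{-cL_n}\qquad\text{on $Y\times[p,q]$}\,.
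\end{equation}

\smallskip\noindent{\em The stops.}
These are the times at which a graph will be allowed to pass from $l_n$ to $u_n$. The tower of $Y$
avoids $\mR_n$. So, whenever it crosses a tower of level $n$, either $h_n=h_{n-1}$ there for all $y\in Y$,
or all its orbits lie over the plateau. In the second case, we call {\em narrow} the time
interval on which $h_{n-1}-h_n\ge1$ along the orbit of the center of $Y$. By (H4), $h_{n-1}-h_n$ varies
by less than $1/4$ as $y$ ranges over $Y$. Hence, for all $y\in Y$, (H2), Proposition
\ref{prop:k}(ii)--(iii) and \eqref{eq:largo} show that
\begin{itemize}[leftmargin=10pt]
\item[-] the integral of $g_n$ over a narrow interval is at most $C$;
\item[-] at times $|t|\le3T/4$ whose distance to the narrow intervals is at least $H$, the functions
$h_n,l_n,u_n$ differ from $h_{n-1},l_{n-1},u_{n-1}$ by at most $Ce^{-cH}$.
\end{itemize}
The narrow intervals are at least $T_n^2$ apart, and one of them contains $[p,q]$.

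A {\em stop} is an integer $s$ with $|s|\le T/2$ and $Y+s\alpha\subset P_{n-1}$ whose distance to the narrow
intervals is at least $2H$. We add one {\em special stop}: $s=0$ if $Y=F_{n+1}$, and $s=t_n$ if $Y=E_{n+1}$.
By (D2), the integral of $g_n$ between consecutive stops is at most $CH$. Moreover, for each stop $s$ and all
$y\in Y$ and $t\in\R$,
\begin{equation}\label{eq:parada}
 \Big|\int_s^tg_n\Big|\ge c\,\min(|t-s|,H)\qquad\text{and}\qquad
 \Big|\frac{l_n+u_n}2\,[y,s]-\bar x\Big|\le\delta_n\,.
\end{equation}
This follows from \eqref{eq:bueno} and the definition of the sets $G_j$, since $P_{n-1}\subset G_{n-1}$, and since
$Y\subset G_n$ when there is a special stop.

\smallskip\noindent{\em The staircase.}
Let $s_1^+<s_2^+<\cdots$ be the stops after the core, and let $s_1^->s_2^->\cdots$ be those before it. Let
$\kappa_i^\pm(y)$ be the value at time $q$ of the solution of \eqref{eq:k}$_\pm$ for $h_n$ with
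$k(s_i^\pm)=\log2$, and put $\kappa_0^\pm:=0$. Proposition \ref{prop:k} gives
\begin{equation}\label{eq:incremento}
 0\le\kappa_{i+1}^\pm-\kappa_i^\pm\le CH\,.
\end{equation}
By \eqref{eq:largo}, $\kappa_i^\pm$ lies between two constant multiples of $|s_i^\pm-q|$ once this distance
exceeds $T_n^2$. Since $\Delta_n=\Delta_{n-1}$ on $\mR_{n-1}$, Proposition \ref{prop:k}(iv) and (H4) yield
\begin{equation}\label{eq:oscilacion}
 \int_Y|\partial_y\kappa_i^\pm|\,dy\le C\int_{\mT(Y,T)}\Delta_n\,dm
 \le C\,\big(T_{n-1}^5+T\rho_{n+1}\rho_n^{-3}\big)\le H\,.
\end{equation}

We now define a path of pairs of indices $(i,j)$, starting at $(0,0)$. If $\kappa_i^-\ge\kappa_{j+1}^+$ on all
of $Y$, we increase $j$ by one, and say that this move has sign $+$. Otherwise we increase $i$ by one, and the
move has sign $-$. By \eqref{eq:incremento} and \eqref{eq:oscilacion}, every pair in the path satisfies
$0\le\kappa_i^--\kappa_j^+\le CH$ on $Y$. The path ends as soon as
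\begin{itemize}[leftmargin=10pt]
\item[-] $s_j^+$ is the special stop, if $Y$ is $F_{n+1}$ or $E_{n+1}$;
\item[-] $s_j^+\ge L$, if $Y$ is a step of sign $+$;
\item[-] $s_i^-\le-L$, if $Y$ is a step of sign $-$.
\end{itemize}
It has at most $CL$ moves, and its final values $\kappa_i^-$ and $\kappa_j^+$ lie in $[cL,CL]$.

We divide each ramp of $Y$ into equal steps, one for each move, ordered towards the plateau. Each step
gets the sign of its move. Next we define a smooth pair $(\kappa_-,\kappa_+)$ on $Y$. It is zero beyond the
ramps, and it equals the final pair $(\kappa_i^-,\kappa_j^+)$ on the plateau. On the two outer thirds of a step,
it equals the pairs before and after the move. On the middle third, it is their convex combination given by a
rescaled copy of $\chi$. Hence
\begin{equation}\label{eq:desfase}
 0\le\kappa_+\le\kappa_-\le\kappa_++CH\,.
\end{equation}
The essential point is that $\kappa_\pm(y)$ is one of the values $\kappa_i^\pm(y)$ unless $y$ lies in the middle
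third of a step of sign $\pm$.

\smallskip\noindent{\em The corrector.}
We must pass from $\kappa_-$ to $\kappa_+$ inside the core while barely changing the coefficient. For
this we use the flat window of level $n-1$. For $y\in F_{n-1}^*$, (H2) and \eqref{eq:bueno} give
\[
 g_{n-1}[y,t]\le e^{-c|t|}\ \text{ if $-L_{n-1}\le t\le0$}\,,\qquad
 \int_0^tg_{n-1}\ge c\,t\ \text{ if $0\le t\le L_{n-1}$}\,.
\]
For $\mu\in[0,1]$, let $z:=l_{n-1}+g_{n-1}e^{-k}$, where $k$ solves \eqref{eq:k}$_+$ for $h_{n-1}$ with
$k(-L_{n-1})=\mu$. Then $z$ solves \eqref{eq:ode} for $a_{n-1}$, and Proposition \ref{prop:k}(ii) shows that
\begin{equation}\label{eq:z}
 0\le u_{n-1}-z\le C\,e^{-c|t|}\qquad\text{for $|t|\le L_{n-1}$}\,.
\end{equation}
Also $\partial_\mu z<0$. For $t\in[0,1]$ we have $\partial_\mu z\le-c$, because $g_{n-1}\ge\gamma/2$ there, $k\le1$,
and the integral of $g_{n-1}$ over $[-L_{n-1},1]$ is bounded.

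By (D2), there are $H^2$ integers $r\in[p+T_{n-1},q-T_{n-1}]$ with $Y+r\alpha\subset F_{n-1}^*$. We fix them and call
them {\em correction times}. They are at least $T_{n-1}^2$ apart. On the tower of $Y$, define
\[
 v:=u_{n-1}+\chi(L_{n-1}-|t-r|)\,(z-u_{n-1})\qquad\text{if $|t-r|\le L_{n-1}$}
\]
for a correction time $r$, with $z$ evaluated at $(y+r\alpha,t-r)$, and $v:=u_{n-1}$ elsewhere. By \eqref{eq:z},
\begin{equation}\label{eq:v}
 |v'-f(v)-a_{n-1}|\le C\,e^{-cL_{n-1}}\,.
\end{equation}
Let
\[
 \Psi(y,t):=\int_p^t\big(f'(v)-f'(u_{n-1})\big)\,ds\,.
\]
The function $\Psi$ is nondecreasing in $t$, zero for $t\le p$, and constant for $t\ge q-1$. Its final value vanishes
for $\mu=0$, and its derivative with respect to $\mu$ is at least $cH^2$. By \eqref{eq:desfase}, there is a unique smooth
choice $\mu=\mu(y)\in[0,1]$ for which
\begin{equation}\label{eq:Psi}
 \Psi(y,q)=\kappa_-(y)-\kappa_+(y)\,.
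\end{equation}
We make this choice.

\smallskip\noindent{\em The new function.}
Let $k_\pm$ solve \eqref{eq:k}$_\pm$ for $h_n$ with $k_\pm(q)=\kappa_\pm(y)$, and let $\chi_0(t):=\chi(t-q+1)$. On the
tower of $Y$ we set $h_{n+1}:=h_n-k$, where
\begin{equation}\label{eq:nuevo}
 k:=\chi(T-|t|)\,\big((1-\chi_0)\,(k_--\Psi)+\chi_0\,k_+\big)\,.
\end{equation}
Outside the towers we set $h_{n+1}:=h_n$. The result is smooth, since $k=0$ where $\kappa_-=\kappa_+=0$.

At the two initial levels, $n+1\in\{n_0+1,n_0+2\}$, the only window is the flat one. Its ramps are chosen as above,
and they have no steps. We use \eqref{eq:nuevo} with $[p,q]=[-L-1,-L]$, $\Psi=0$ and $\kappa_-=\kappa_+$. On the plateau,
this common value is the one for which $k_+(0)=\log2$. Across the ramps, it is brought to zero by multiplying it
by a rescaled copy of $\chi$.

\begin{prop}\label{prop:induccion}
Properties {\rm(H1)--(H4)} hold at level $n+1$. If $n\ge n_0+2$, then $|a_{n+1}-a_n|\le\delta_n$, and in each new tower
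the pair $(l_{n+1},u_{n+1})$
\begin{itemize}[leftmargin=20pt]
\item[\rm(i)] equals $(u_n-g_ne^{-k_-},u_n)$ if $1-T\le t\le p$, and $(l_n,l_n+g_ne^{-k_+})$ if $q\le t\le T-1$;
\item[\rm(ii)] is within $\delta_n$ of $(l_n,u_n)$ if $T-1\le|t|\le T$;
\item[\rm(iii)] is within $\delta_n$ of $(v,v)$ if $p\le t\le q$.
\end{itemize}
\end{prop}
\begin{proof}
Properties (H1) and (H2) hold by construction. Proposition \ref{prop:k}(i) gives (i), and shows that
$a_{n+1}=a_n$ on those intervals. Since $\kappa_\pm\le CL$, \eqref{eq:largo} shows that $k$, $k'$ and $k''$ are $O(e^{-cT})$ for
$|t|\ge T-1$. This gives (ii) and the bound on $a_{n+1}-a_n$ there.

Consider the core, and let $n\ge n_0+2$. By \eqref{eq:nucleo}, the functions $k_\pm-\kappa_\pm$ and their first two
time derivatives are $O(e^{-cL_n})$. By \eqref{eq:Psi}, the same holds for $k+\Psi-\kappa_-$. In particular $k\ge-1$, so
$g_{n+1}=O(e^{-cL_n})$. Next, $h_n'-f'(u_{n-1})=f[l_n,u_n]-f'(u_n)$ is $O(g_n)$, and so is its time derivative. Therefore
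\[
 h_{n+1}'-f'(v)=\big(h_n'-f'(u_{n-1})\big)-(k+\Psi)'
\]
is $O(e^{-cL_n})$, together with its time derivative. Since $\Phi(0,f'(v))=(v,v)$, we obtain (iii) and
$a_{n+1}=v'-f(v)+O(e^{-cL_n})$. Now \eqref{eq:v} and \eqref{eq:nucleo} give $|a_{n+1}-a_n|\le\delta_n$.

We turn to (H3). At the two initial levels, $k\ge0$, and $k'$ and $k''$ are $O(\gamma)$ with constants which depend only
on $f$, because $k_+-k_-=O(\gamma)$ in the core. So $e^h$, $h'$ and $h''$ are $O(\gamma)$ at these levels, which gives (H3).
At each later level, $g_{n+1}\le\gamma$. Since $v\in[l_{n-1},u_{n-1}]$, the other bounds increase by at most $\delta_n$, and
$\sum\delta_n<\gamma$.

Finally, let $\bar\Delta:=\Delta_n+\Delta_{n-1}$, with $\Delta_{n_0-1}:=1$, and let
\[
 J(y):=\sigma(y)+\int_{-T}^T\bar\Delta[y,s]\,ds\,,
\]
where $\sigma$ is $1/\rho_{n+3}$ on the new ramps and zero elsewhere. By Proposition \ref{prop:k}(iv), the $y$-derivatives
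of $\kappa_\pm$, and of $k_\pm$ where they enter \eqref{eq:nuevo}, are at most $CTJ$. The same bound holds for that of $\Psi$ at
fixed $\mu$, and hence for $\mu'(y)$. So the total $y$-derivatives of $k$ and $k'$ are at most $CT^2(J+\bar\Delta)$. Since
\begin{equation}\label{eq:sinperdida}
 (l_{n+1},u_{n+1})=\Phi\big(e^{h_n-k},\,f[l_n,u_n]-k'\big)\,,
\end{equation}
we get $\Delta_{n+1}\le T^3(J+\bar\Delta)$ in the new towers. Outside them, $\Delta_{n+1}=\Delta_n$. Integration gives
$\int\Delta_{n+1}\,dm\le CT^4T_n^5\le T^5$. The new towers avoid $\mR_n$, so $\bar\Delta\le2\rho_{n+1}^{-2}$ on them. Thus, in these
towers, $\Delta_{n+1}\le\rho_{n+3}^{-2}$ over the ramps and $\Delta_{n+1}\le\rho_{n+1}^{-3}$ elsewhere. Together with (H4) at level $n$,
this proves (H4) at level $n+1$.
\end{proof}

\subsection{The limit equation}
\begin{prop}\label{prop:limite}
The sequence $(a_n)$ converges in $C^\infty(\T^2)$ to a function $a$. For almost every $\w$, the pair $(l_n(\w),u_n(\w))$
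is eventually constant. Its limit $(l,u)$ satisfies the hypotheses of Proposition {\rm\ref{prop:criterio}} for $a$.
\end{prop}
\begin{proof}
Fix $j\ge1$, and let $M_n:=2+\|(h_n,l_n,u_n)\|_{C^j}$. The functions $k$ and $k'$ in \eqref{eq:nuevo} are obtained from
$h$, $l$ and $u$ at levels $n-1$ and $n$, and from cut-off functions at scales at least $1/T_{n+4}$, by a fixed number
of operations of the following kinds:
\begin{itemize}[leftmargin=10pt]
\item[-] sums, products, and compositions with fixed smooth maps on sets where their derivatives are bounded;
\item[-] integration over a time interval of length at most $2T$;
\item[-] solution of \eqref{eq:k} in the situations of Proposition \ref{prop:k}(iv);
\item[-] solution of \eqref{eq:Psi} for $\mu$, where the derivative is at least $1$.
\end{itemize}
In the third operation, each higher derivative solves the same variational equation, with a forcing term which is
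polynomial in the derivatives of the data and the lower derivatives of the solution. So each operation bounds the
$C^j$-norm of its result by a fixed power of $T$ and of the $C^j$-norms of its data. No derivative is lost, since
$k_\pm'$ and $\Psi'$ are given by their defining equations. By \eqref{eq:sinperdida},
\[
 M_{n+1}\le(T_{n+4}\,M_n\,M_{n-1})^{C_j}\,.
\]
Since $\log T_{n+4}=(n+4)\log T_{n+3}$, the sequence $\log M_n/\log T_{n+3}$ is bounded. Hence each $C^j$-norm of
$a_n=l_n'-f(l_n)$ is at most a fixed power of $T_{n+3}$. The interpolation inequality
\[
 \|a_{n+1}-a_n\|_{C^j}\le C_j\,\delta_n^{1/2}\,\|a_{n+1}-a_n\|_{C^{2j}}^{1/2}
\]
now proves the convergence.

The towers of level $j$, even with their heights doubled, have total measure at most $T_j^2\rho_j$, and
\begin{equation}\label{eq:cola}
 \sum_{j>n}T_j^2\rho_j\le\rho_n^2\,.
\end{equation}
By the Borel--Cantelli lemma, on almost every orbit each compact segment meets the towers of only finitely many
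levels. So $l<u$ are bounded measurable equilibria for $a$. Finally, $g_n\le e^{-cL_n}$ on the core of the flat window over
$F_n^*$, which is a set of measure at least $\rho_n$. By \eqref{eq:cola}, $u-l=g_n$ on a part of it of positive measure. Hence
$\operatorname{ess\,inf}(u-l)=0$.
\end{proof}

We now keep track of the uncontrolled intermediate values. We say that the value $u_n(\w)$ is {\em discarded} if
$\w\in\mT(S^*,T_j)$ for a step $S$ of sign $+$ and level $j\in\{n-1,n\}$. The value $l_n(\w)$ is discarded under the same condition with
sign $-$. All other values of $l_n$ and $u_n$ are {\em retained}. By (H1), these towers are pairwise disjoint. We
denote by $t\mapsto X_n(y,s,t)$ the solution of $x'=f(x)+a_n[y,t]$ which equals the midpoint of $[l_n,u_n]$ at time $s$.

\begin{prop}\label{prop:retenidos}
Let $n\ge n_0+2$, and let $x$ be a retained value of level $n+1$ over $\w$. Then there is a retained value $\tilde x$ of level $n$
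over $\w$ such that either $|x-\tilde x|\le\delta_n$, or we can write $\w=[y,t]$ with
\begin{equation}\label{eq:error}
 |x-\tilde x|\le\delta_n+C\,e^{-c|t|}
\end{equation}
and one of the following holds.
\begin{itemize}[leftmargin=20pt]
\item[\rm(a)] $y\in P_{n-1}\cup F_{n+1}\cup E_{n+1}$, and $x=X_n(y,s,t)$ for some $s\in K\cup\{0\}$ with
$|X_n(y,s,s)-\bar x|\le\delta_n$.
\item[\rm(b)] $y\in Y+r\alpha\subset F_{n-1}$ for a base $Y$ of level $n+1$ and one of its correction times $r$.
\end{itemize}
\end{prop}
\begin{proof}
Assume first that $\w\in\mT(S^*,T_{n-1})$ for a step $S$ of level $n-1$. Then $S$ is the base of a window of level
$n+1$, and $S^*$ lies in its plateau. If $S$ has sign $+$, the core precedes the interval $[-T_{n-1},T_{n-1}]$, and the final stop
satisfies $s_j^+\ge L$. By \eqref{eq:largo}, $k_+\ge cL$ at $\w$. So both values of level $n+1$ are within $\delta_n$ of $l_n(\w)$, which is
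retained. If $S$ has sign $-$, the same holds with $u_n(\w)$.

If $\w\in\mR_n$, then level $n+1$ coincides with level $n$ at $\w$, and the same values are retained.

In all other cases, both values of level $n$ are retained, and we may assume that $\w$ lies in a tower of level $n+1$.
We use Proposition \ref{prop:induccion}. In the core, \eqref{eq:z} and $u_{n-1}=u_n$ give either $|x-u_n|\le\delta_n$ or alternative (b). Outside the core,
the only values which need attention are $l_n+g_ne^{-k_+}$ and $u_n-g_ne^{-k_-}$. If such a value is retained, then the
corresponding $\kappa_\pm$ is one of the $\kappa_i^\pm$. For $i=0$, the value is $u_n$ or $l_n$. For $i\ge1$, it belongs to the solution which
is at the midpoint at the stop $s_i^\pm$. Then Proposition \ref{prop:k}(ii) and \eqref{eq:parada} give (a), after moving the
origin of time to the stop if it is not the special one.
\end{proof}

\begin{nota}\label{rm:suma}
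For a fixed $\w$, the representations $\w=[y,t]$ are indexed by $t$ in a coset of $\Z$. The intervals $P_j$ are pairwise
disjoint, and so are the $F_j$. The $E_j$ are pairwise disjoint too, since $E_{j+1}\subset G_j$. Hence each representation can appear in
\eqref{eq:error} for at most four values of $n$.
\end{nota}

\begin{proof}[Proof of Theorem {\rm\ref{th:main}}]
(i) This follows from Propositions \ref{prop:limite} and \ref{prop:criterio}. In addition, $|a+f(x_0)|\le C_0\gamma$ by (H3).

In the rest of the proof we use two facts. First, $\mM$ is the support of $m_u$, so it lies in every closed set which
contains $(\w,u(\w))$ for almost every $\w$. Second, for almost every $\w$, $u(\w)$ is a retained value of every sufficiently
high level. So we can apply Proposition \ref{prop:retenidos} repeatedly, descending to any given level $N\ge n_0+2$.

\smallskip
(iii) Here $K=\emptyset$, and there are no intervals $E_j$. By Remark \ref{rm:suma}, the descent shows that $x=u(\w)$ satisfies
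\begin{equation}\label{eq:dospuntos}
 \dist\big(x,\{l_N(\w),u_N(\w)\}\big)\le\sum_{n\ge N}\delta_n+
 C\!\!\sum_{\w=[y,t],\ y\in O_{N-1}}\!\!e^{-c|t|}
\end{equation}
for almost every $\w$. The right-hand side is upper semicontinuous in $\w$, because $O_{N-1}$ is closed. So
\eqref{eq:dospuntos} holds at every point $(\w,x)\in\mM$.

The intervals $O_N$ decrease to $\{0\}$. Hence the right-hand side tends to zero as $N\to\infty$ if $\w$ is not on the orbit of $0$, and
then $(\mM)_\w$ has at most two points. For almost every $\w$, this section contains $l(\w)=\ml(\w)$ and $u(\w)=\muk(\w)$.

\smallskip
(ii) We begin with the upper bound. Given a small $\ep>0$, choose $N$ with $\rho_{N+1}\le\ep<\rho_N$. Then
$T_N\le\ep^{-1/\sqrt N}$, so any fixed power of $T_N$ is $\ep^{-o(1)}$ as $\ep\to0$. Also, $\sum_{n\ge N}\delta_n$ is smaller than any fixed power of
$\ep$. Let $\ell:=C\log(1/\ep)$, with $C$ so large that the terms $Ce^{-c|t|}$ of \eqref{eq:error} with $|t|>\ell$ add up to at most $\ep$
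along any descent. This is possible by Remark \ref{rm:suma}.

We interrupt the descent at the first $n\ge N$ for which (a) or (b) occurs with $|t|\le\ell$. There are three cases.

If there is no such $n$, then $u(\w)$ is within $2\ep$ of $l_N(\w)$ or $u_N(\w)$.

In case (a), $u(\w)$ is within $2\ep$ of $X_n(y,s,t)$. If $n>N$, then $y\in G_N$, and so $X_N(y,s,s)=\bar x$. Gronwall's lemma then gives
\[
 |X_n(y,s,t)-X_N(y,s,t)|\le C\,e^{C\ell}\sum_{j\ge N}\delta_j\le\ep\,.
\]
So, for any $n\ge N$, the point $(\w,u(\w))$ is within $3\ep$ of the set
\[
 \Sigma:=\big\{\big([y,t],X_N(y,s,t)\big)\,\big|\;y\in\T,\ s\in K\cup\{0\},\ |t|\le\ell\big\}\,.
\]

In case (b), $y\in[0,4\ep]$ if $n\ge N+2$. If $n$ is $N$ or $N+1$, then $y$ belongs to one of at most $2\,T_N^2H_N^2$ intervals of
length at most $3\ep$. Since $|t|\le\ell$ and $u$ is bounded, all the corresponding points are covered by
$\ep^{-2-o(1)}$ balls of radius $\ep$.

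It remains to cover $\Sigma$ and the graphs of $l_N$ and $u_N$. Let $x(y,t)$ be a smooth function on $\T\times[-\ell,\ell]$ with
$|\partial_tx|\le C$ and $\iint|\partial_yx|\le V$. Its graph is covered by $C(\ell+V)\,\ep^{-2}$ balls of radius $\ep$. To see this, choose
in each time interval of length $\ep$ a time at which $\int|\partial_yx|\,dy$ does not exceed its average, and cover the
corresponding curve according to its length. By (H4) and Proposition \ref{prop:k}(iv), we can take $V=C\ell^2T_N^5$ for
$l_N$, for $u_N$ and for each $X_N(\cdot,s,\cdot)$. The same proposition gives $|\partial_sX_N|\le C$. So it is enough to let $s$ range
over an $\ep$-net of $K\cup\{0\}$, with $\ep^{-(D-2)-o(1)}$ elements. Altogether, $\mM$ is covered by $\ep^{-D-o(1)}$ closed balls of
radius $C\ep$, and its upper box-counting dimension is at most $D$.

We finish by proving that $\dim_H\mM\ge D$. This is clear if $D=2$, since $\mM$ projects onto $\T^2$. Let $K\ne\emptyset$, and let $G^\infty$
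be the support of the restriction of Lebesgue measure to $\bigcap_nG_n$. It has measure at least $1/2$.

Let $U$ be an open interval with rational endpoints which meets $G^\infty$, and let $s$ belong to the chosen dense subset of $K$.
For infinitely many $n$ we have $(U_n,t_n)=(U,s)$ and $|U\cap G_n|\ge1/n$. For these $n$,
\[
 |u_{n+1}[y,t]-\bar x|\le C/n\qquad\text{if $y\in E_{n+1}^*$ and $|t-s|\le1/n$}\,.
\]
These points form a set of measure $2\rho_{n+1}/n$. By \eqref{eq:cola}, $u=u_{n+1}$ on a part of it of positive measure. Since $\mM$ is
closed, it follows that
\[
 ([y,s],\bar x)\in\mM\qquad\text{for all $y\in G^\infty$ and $s\in K$}\,.
\]
At these points $a=a_{n_0}$, so $x'=f(\bar x)+a_{n_0}>0$, and the flow is transverse to the surface $x=\bar x$. Thus, for small $\eta>0$,
the invariant set $\mM$ contains the image of $G^\infty\times K\times[0,\eta]$ under a local diffeomorphism. The Hausdorff dimension of
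a product is at least the sum of the dimensions of its factors \cite[Chapter 7]{falc}. Therefore $\dim_H\mM\ge2+\dim_HK=D$.
\end{proof}

\section{Consequences for linear systems and population dynamics models}\label{sec:models}
For $f(x)=-x^2$, equation \eqref{eq:ode} is the Riccati equation satisfied by $x=\phi'/\phi$ when
\begin{equation}\label{eq:schr}
 -\phi''+a(\wt)\,\phi=0\,.
\end{equation}
This is the linear setting of Herman's question.

\begin{prop}\label{prop:lineal}
For every Diophantine $\alpha$ there is a $C^\infty$ $\mathrm{SL}(2,\R)$-cocycle over the rotation by $\alpha$ with the following
properties. It is homotopic to the identity, it has positive Lyapunov exponent, and it is not uniformly hyperbolic. Its
projective action has a unique minimal set, of box-counting dimension $1$. Over almost every point, this set consists
exactly of the two Oseledets directions.
\end{prop}
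\begin{proof}
Apply Theorem \ref{th:main} with $f(x)=-x^2$, $\nu=(\alpha,1)$ and $D=2$, and take the time-one map of \eqref{eq:schr} over the
circle $\{[y,0]\,|\;y\in\T\}$. By Proposition \ref{prop:criterio}(i), the directions $u$ and $l$ have growth rates
$\int u\,dm>0>\int l\,dm$. So they are the Oseledets directions. They are not uniformly separated, which excludes uniform
hyperbolicity. Every ergodic measure of the projective action is carried by one of them. Hence the only minimal set is the
section of $\mM$ over the circle. Finally, $\mM$ is locally diffeomorphic to the product of this section and an interval.
\end{proof}

For $f(x)=x\,(1-x)$, the coefficient given by Theorem \ref{th:main} can be taken close to $-1/4$. So the theorem applies to the
logistic equation with a smooth and strictly positive harvesting rate. Since the whole construction takes place near $x_0$, it also
applies to nonlinearities which are only locally concave. We illustrate this with the family
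\begin{equation}\label{eq:cubica}
 x'=-x^3+c\,x^2+\ep\,\big(b\,x+\bar a(\wt)\big)\,,
\end{equation}
where now $b$ and $c$ are positive constants. Families of this type describe a population subject to an Allee effect and to
migration of intensity $\ep$. If $b\,c+\bar a<0$, then \cite[Theorem 3.7(i)]{efn} provides a first positive bifurcation value $\ep_*$. There
are three hyperbolic copies of the base for $0<\ep<\ep_*$. For $\ep=\ep_*$ there are exactly two minimal sets: a negative
hyperbolic one, and a nonhyperbolic one $\mM_{\ep_*}\subset\T^d\times(0,c)$.

\begin{prop}\label{prop:cubica}
Let $b,c>0$, and let $\nu$ and $D$ be as in Theorem {\rm\ref{th:main}}. Then there exists $\bar a\in C^\infty(\T^d)$ with $b\,c+\bar a<0$ such that
$\mM_{\ep_*}$ carries exactly two ergodic measures, whose Lyapunov exponents have opposite signs, and
$\dim_H\mM_{\ep_*}=\dim_B\mM_{\ep_*}=D$. If $D=d$, almost every section of $\mM_{\ep_*}$ has exactly two points.
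\end{prop}
\begin{proof}
Take $x_0\in(2c/3,c)$, and put $\ep_0:=(3x_0^2-2c\,x_0)/b>0$ and $f_0(x):=-x^3+c\,x^2+\ep_0\,b\,x$. Then $x_0$ is the strict maximum point
of $f_0$ on $[0,\infty)$, and $f_0''(x_0)<0$. Let $f$ satisfy \eqref{eq:f} and agree with $f_0$ on a compact neighborhood $I\subset(0,c)$ of $x_0$.

Let $a$ and $\mM$ be given by Theorem \ref{th:main}. We take $a$ so close to $-f_0(x_0)$ that $f+a<0$ outside $I$ and $f_0(c)+a<0$. Since
$x'=0$ at the highest and lowest points of $\mM$, we have $\mM\subset\T^d\times I$. Put $\bar a:=a/\ep_0$. Then $b\,c+\bar a<0$, and $\mM$ is a
nonhyperbolic minimal set of \eqref{eq:cubica} for $\ep=\ep_0$. Hence $\ep_*\le\ep_0$.

Now let $0<\ep<\ep_0$. On $\T^d\times I$, the right-hand side of \eqref{eq:cubica} exceeds that for $\ep_0$ by at least a positive constant,
and it is negative at $x=0$ and at $x=c$. So a solution starting on $\mM$ remains in $(0,c)$. It stays uniformly above the
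corresponding solution for $\ep_0$ when $t\ge1$, and uniformly below it when $t\le-1$. Its omega-limit and alpha-limit sets contain
minimal sets, and these are different because $\mM$ has a section with only one point. There is also a negative minimal
set, so there are three in all. Thus $\ep\ne\ep_*$, and we conclude that $\ep_*=\ep_0$ and $\mM_{\ep_*}=\mM$.
\end{proof}

\end{document}
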